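# How many Gallavotti–Cohen relations imply the symmetric Crooks relation in a driven Markovian N-level system?

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study when the long-time (Gallavotti–Cohen) symmetry of the work done on a cyclically driven Markovian $N$-level system implies the time-reversal symmetric Crooks relation for a single cycle. Mandaiya and Khaymovich proved that for two levels it is enough to check two waiting times between cycles, and argued that $N$ waiting times suffice in general. We show that the required number is of order $N^2$. Almost every set of $2N^2$ waiting times suffices for all $N$-level protocols at once, and even determines the single-cycle work distribution. No set of fewer than $(1-o(1))N^2/36$ suffices, and the $N$-time criterion fails for every $N\ge51$. Any $(2N)^{N-1}$ waiting times suffice, whereas superpolynomially many badly chosen ones can fail. For three levels, or a single driven level, we prove the $N$-time criterion and show that it is sharp.

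## 1. Introduction

Fluctuation relations come in finite-time forms, such as the Jarzynski equality [1] and the Crooks relation [2], and in asymptotic forms, such as the Gallavotti–Cohen theorem [3, 4]. The latter has been extended to periodic driving [5, 6], and the role of initial conditions in passing between the two forms has been analysed in [7].

In a driven system these relations compare a protocol with its time reverse. For symmetric protocols, and for some others [8, 9], they constrain the forward work distribution alone. Mandaiya and Khaymovich [9] asked how the finite-time and asymptotic versions of this symmetric form are related. They expressed the single-cycle generating function as the trace of the tilted cycle propagator at infinite waiting time. For two levels they deduced that the asymptotic symmetry at two waiting times implies the finite-time symmetry, as well as the asymptotic one at all waiting times.

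For $N$ levels, Ref. [9] leaves the full relation open, but states that $N$ waiting times imply the finite-time symmetry. The argument assumes that a symmetry of the largest eigenvalue forces the same symmetry of the trace. Passing from one eigenvalue to the characteristic polynomial is also the basis of inverse counting statistics [10] and of recent work on occupation times [11], where the polynomial is proved to be irreducible. For work statistics it can factorize, and we will see that the assumption then fails.

In this paper we extend the two-level theorem to every $N$ and determine the order of the number of waiting times it requires.

Section 2 introduces the model, and Sec. 3 collects the properties of the generating functions. Section 4 states the main result and proves the upper bounds. Section 5 constructs the protocols behind the lower bounds. Section 6 treats three-level systems and a single driven level, and Sec. 7 concludes. Technical proofs are given in the appendices.

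## 2. Model and definitions

We use the step protocols of [9], with $N\ge2$ states and $k_BT=1$. A cycle consists of steps $k=0,\dots,K-1$. Step $k$ has a duration $t_k>0$, a diagonal energy matrix $E_k$, and an irreducible rate matrix $\Gamma_k$ with zero column sums that obeys detailed balance,

$$\Gamma_k^T=e^{E_k}\Gamma_k e^{-E_k}. \tag{1}$$

Work is done when the energies jump between steps, with $E_K=E_0$. Consecutive steps may have equal energies and different rates, which corresponds to changing barriers. Any such list can be indexed by one control parameter.

We call $s=t_0$ the *waiting time* and vary it with the rest of the protocol fixed. The system starts in the equilibrium state $\pi$ of step 0. If $W_L$ is the work done in $L$ cycles, we set

$$G_q=\langle e^{-qW_1}\rangle,\qquad \Delta_q(s)=\lim_{L\to\infty}L^{-1}\ln\langle e^{-qW_L}\rangle .$$

The symmetric Crooks relation $P(W)=e^{W}P(-W)$ for one cycle reads

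$$G_q=G_{1-q}\quad\text{for all real }q, \tag{2}$$

and the Gallavotti–Cohen symmetry at waiting time $s$ reads

$$\Delta_q(s)=\Delta_{1-q}(s)\quad\text{for all real }q. \tag{3}$$

A finite set of waiting times is *decisive* if every $N$-level protocol that obeys (3) on this set obeys (3) for all $s>0$ and also obeys (2). It is *misleading* if some $N$-level protocol obeys (3) on the set and violates (2). In these terms, Ref. [9] proves that every pair is decisive for $N=2$.

## 3. Calculation of the generating functions

Put $u_k=e^{t_k\Gamma_k}$ and $F_k=e^{-q(E_{k+1}-E_k)}$. The standard tilted propagator of one cycle [9, 12] is

$$U_q(s)=V_q\,e^{s\Gamma_0},\qquad V_q=F_{K-1}u_{K-1}\cdots F_1u_1F_0 . \tag{4}$$

Its determinant is positive and independent of $q$. For real $q$ and $s>0$ its entries are positive. Its Perron eigenvalue $\rho_q(s)$ is therefore simple, strictly dominant and real-analytic in $(q,s)$, and

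$$G_q=\langle\mathbf 1|V_q|\pi\rangle,\qquad \Delta_q(s)=\ln\rho_q(s). \tag{5}$$

By (1), $\Gamma_0$ is diagonalizable with eigenvalues $0,-\gamma_1,\dots,-\gamma_{N-1}$, where $\gamma_i>0$. In its eigenbasis,

$$U_q(s)=V_q\,\mathrm{diag}(1,x_1,\dots,x_{N-1}),\qquad x_i=e^{-\gamma_is},\qquad (V_q)_{00}=G_q . \tag{6}$$

As $s\to\infty$ this matrix tends to a rank-one matrix with trace $G_q$, which is the identity found in [9]. Hence

$$G_q=\lim_{s\to\infty}\rho_q(s). \tag{7}$$

We will repeatedly use a consequence of Rolle's theorem: a nonzero linear combination of $m$ distinct real exponentials has at most $m-1$ real zeros. Equivalently, these exponentials interpolate arbitrary values at any $m$ distinct points.

## 4. N-level system

Our main result consists of four statements.

**(I)** *Lebesgue-almost every set of $2N^2$ waiting times is decisive. Moreover, the values of $\Delta_q$ on such a set determine $G_q$, and $\Delta_q(s)$ for all $s$, among all $N$-level protocols. The exceptional null set depends only on $N$.*

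**(II)** *Every set of $(2N)^{N-1}$ waiting times is decisive.*

**(III)** *Let $n=\lfloor(N-3)/6\rfloor\ge2$. Every set of at most $n(n-1)$ waiting times is misleading.*

**(IV)** *There is $\alpha>0$ such that, for all large $N$, some misleading set has at least $N^{\alpha\ln N}$ elements.*

The size $J(N)$ of the smallest decisive set therefore satisfies

$$(1-o(1))\,\frac{N^2}{36}\le J(N)\le 2N^2 . \tag{8}$$

For $N\ge51$ we have $n\ge8$, so $N\le6n+8\le n(n-1)$. The $N$-time criterion of [9] then fails for every choice of the $N$ times. Table 1 summarizes the bounds.

| System | Smallest decisive set | Least size at which every set is decisive |
|---|---|---|
| $N=2$ (sufficiency in [9]) | 2 | 2 |
| $N=3$ (Sec. 6) | 3 | 3 |
| Large $N$ | of order $N^2$ | between $N^{\alpha\ln N}$ and $(2N)^{N-1}$ |

*Table 1. Number of waiting times at which the Gallavotti–Cohen symmetry has to be checked.*

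### 4.1. Proof of (I)

We use a dimension count of the kind applied by Sontag to parameter identification [13]. At fixed $q$, an arbitrarily long protocol enters (6) only through one matrix and $N-1$ rates.

Take two $N$-level protocols and real numbers $q,q'$, and write each propagator in the form (6), with matrices $V$ and $V'$. We show that, outside a null set of tuples $(s_1,\dots,s_{2N^2})$, equality of the two Perron eigenvalues at all $s_j$ implies their equality for all $s$.

Dividing both matrices by $V_{00}>0$ does not affect this question, so assume $V_{00}=1$. Conjugating $V$ or $V'$ by a diagonal matrix preserves the spectrum of (6). We can thus make each $V_{0i}$ and $V'_{0i}$ with $i\ge1$ equal to 0 or 1. For each of the finitely many patterns of zeros and ones, the remaining entries and the rates form a vector $\vartheta$ with

$$2(N^2-N+1)-1+2(N-1)=2N^2-1$$

real components.

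Let $\Phi(\vartheta,s)$ be the difference of the two dominant eigenvalues. It is analytic on the open set where both are simple and strictly dominant. This set contains $\{\vartheta\}\times(0,\infty)$ whenever $\vartheta$ comes from protocols.

Suppose that, for such a $\vartheta$, the function $\Phi(\vartheta,\cdot)$ vanishes at every $s_j$ but not identically. Each zero has a finite order $k_j\ge1$, so

$$\partial_s^{k_j-1}\Phi(\vartheta,s_j)=0,\qquad \partial_s^{k_j}\Phi(\vartheta,s_j)\ne0,\qquad j=1,\dots,2N^2. \tag{9}$$

For fixed orders, the implicit function theorem shows that (9) locally determines all $s_j$ as smooth functions of $\vartheta$. Countably many such local graphs cover all solutions, for all orders and patterns. The exceptional tuples thus lie in countably many smooth images of open subsets of $\mathbb R^{2N^2-1}$, which form a null set in $\mathbb R^{2N^2}$.

Taking the same protocol twice with $q'=1-q$, and using (7), gives decisiveness. Taking two protocols with $q'=q$ gives the second assertion of (I).

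### 4.2. Proof of (II)

Fix $q$ and suppose that $\Phi(s)=\rho_q(s)-\rho_{1-q}(s)$ is not identically zero. It is a root of

$$\det\big(y-U_q(s)\otimes I+I\otimes U_{1-q}(s)\big)=\sum_{k}C_k(s)\,y^k. \tag{10}$$

In the basis (6), column $(i,j)$ of this matrix is affine in $x_i$ and $x_j$ and contains no other $x$. Each $x_i$ occurs in $2N-1$ columns, so $C_k$ has degree at most $2N-1$ in it. Every $C_k$ is therefore a combination of at most $(2N)^{N-1}$ exponentials in $s$.

Let $k_0$ be the least index with $C_{k_0}\not\equiv0$. Since $\Phi$ is analytic and not identically zero, we may divide by $\Phi^{k_0}$ and obtain $\sum_{k\ge k_0}C_k\Phi^{k-k_0}=0$ for all $s>0$. Each zero of $\Phi$ is then a zero of $C_{k_0}$, so there are fewer than $(2N)^{N-1}$ of them. Together with (7), this proves (II).

## 5. Gallavotti–Cohen symmetry without the Crooks relation

We start from a two-level drive that violates (2) and obeys (3) at one waiting time. We then add states and steps that leave the single-cycle work unchanged but reproduce the symmetric long-time statistics at many waiting times.

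### 5.1. A two-level drive

Let one state have energy $\lambda$ and the other energy zero. The rates into and out of the first state are $f=1/(1+e^\lambda)$ and $1-f$. Steps $0,1,2,3$ have $\lambda=0,1,0,3$, with $t_1=t_3=1$ and $t_2=-\ln\mu$, where $0<\mu<1$.

Write $v_q$ for the matrix $V_q$ of this drive in the basis $(\frac12,\frac12),(\frac12,-\frac12)$. At waiting time $t_2$ the cycle propagator is similar to

$$A_q=\Lambda v_q,\qquad \Lambda=\mathrm{diag}(1,\mu),\qquad \delta\equiv\det A_q=\mu^2e^{-2}. \tag{11}$$

Its Perron eigenvalue satisfies $z_q=z_{1-q}$. Indeed, $A_q$ is similar to $S_3S_2S_1S_0$, where $S_k=e^{qE_k}u_ke^{-qE_k}$ and $S_0=S_2$. By (1), replacing $q$ by $1-q$ transposes each factor, and the reversed product is a cyclic permutation of the original.

The drive violates (2) for every $\mu$. Let $n_k$ be the occupation of the driven state at the end of step $k$. Then $W=n_0-n_1+3(n_2-n_3)$, so $W=\pm1$ requires $n_2=n_3$. With $p_i=\Pr(n_2=n_3\mid n_1=i)$ we find

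$$\frac{P(1)}{P(-1)}=e\,\frac{p_0}{p_1},\qquad p_0-p_1=\mu\,(1-e^{-1})\tanh\tfrac32>0 . \tag{12}$$

To obtain (3) in a larger system, it suffices to show that $z_q$ is *some* eigenvalue of $U_q(s)$ for every real $q$. The set where $z_q=\rho_q(s)$ contains $q=0$ and is closed. It is also open, because the Perron eigenvalue is simple and isolated. Hence $\rho_q(s)=z_q$ for all real $q$.

### 5.2. Additional states and steps without work

Replace the undriven state by $m$ copies of energy $\ln m$. Each copy is entered from the driven state at rate $(1-f)/m$ and returns to it at rate $f$.

On vectors that are constant over the copies, the drive still acts as $v_q$. Vectors supported on the copies with zero sum do not feel the tilt and decay at rate $f\le\frac12$. Over steps 1–3 they are multiplied by a constant $\sigma\ge\sqrt\mu/e\ge\sqrt\delta$.

For a general state space, let $Z$ be the space of zero-sum vectors with the scalar product $\sum_iv_iv'_i/\pi_i$. We extend every map of $Z$ by letting it fix $\pi$. Appendix A proves the following.

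*There is $\eta>0$, depending only on $\pi$, with this property. Let $\mathcal D(s)$ be diagonal in an orthonormal basis of $Z$, with entries $e^{-\gamma_is}$ and arbitrary $\gamma_i>0$. Let $R_1,R_2$ be maps of $Z$ with positive determinants and norms at most $\eta$. Then $R_2\mathcal D(s)R_1$ is the propagator of a finite sequence of detailed-balance steps at the energies $E_0$. One of these steps has duration $s$, and the others do not depend on $s$.*

We put this sequence in place of step 0 and start the cycle at its step of duration $s$. If $\mathcal V_q$ is the tilted propagator of steps 1–3, including the four energy jumps, then

$$U_q(s)\ \text{ is similar to }\ R_2\,\mathcal D(s)\,R_1\,\mathcal V_q . \tag{13}$$

The added steps fix $|\pi\rangle$ and $\langle\mathbf 1|$. They do not change $G_q$, so the violation (12) persists.

### 5.3. Prescribing the symmetric waiting times

Let $d_i=e^{-\omega_is}$ with $\omega_i>0$ for $i=0,\dots,n$, and put $D=\mathrm{diag}(d_1,\dots,d_n)$. For a real matrix $M$ with indices $0,\dots,n$, define

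$$M=\begin{pmatrix}a&b^T\\ c&B\end{pmatrix},\qquad h(s)=d_0\left[a+b^TD\,(I-BD)^{-1}c\right]. \tag{14}$$

Both lower bounds follow from the next statement.

*There is $\eta_n\in(0,1)$, depending only on $n$, with this property. If $\|M\|<\eta_n$, both $M$ and $B$ are invertible, and $0<\mu<1$, then some $(6n+3)$-level protocol violates (2) and obeys (3) at every $s>0$ with $h(s)=\mu$.*

To prove it, take $m=2$ copies and add an independent label with $2n+1$ values that carries no energy. During steps 1–3 the label is resampled uniformly at rate $1/(t_1+t_2+t_3)$, so zero-sum label vectors are multiplied by $\kappa=e^{-1}$. There are $3(2n+1)$ states, and

$$\mathcal V_q=(v_q\oplus\sigma)\otimes(1\oplus\kappa I_{2n}).$$

Group the corresponding orthonormal coordinates into a vector $r\in\mathbb R^2$, matrices $Y_1,\dots,Y_n$ of size $2\times2$, vectors $y,y'\in\mathbb R^n$, and a scalar $\zeta$. The drive acts as

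$$\mathcal V_q:\ (r,\,Y_i,\,y,\,y',\,\zeta)\mapsto(v_qr,\ \kappa v_qY_i,\ \kappa\sigma y,\ \kappa\sigma y',\ \sigma\zeta). \tag{15}$$

Here $r_1$ is the total probability, and the other coordinates span $Z$.

Let $\mathcal D(s)$ multiply $r_2$ by $d_0$, $Y_i$ by $d_i$, both $y_i$ and $y_i'$ by $d_i^{1/2}$, and $\zeta$ by $e^{-s}$. Put $\theta=\|M\|^{1/2}$ and $\tau=\delta/(\theta\kappa^2\sigma^2)$. Define a map $R$ of $Z$ by the simultaneous replacements

$$\begin{aligned}
r_2&\mapsto a r_2+\sum_i b_i\left[\kappa^{-1}\mathrm{tr}(\Lambda Y_i)-\tau y_i'\right],\\
Y_i&\mapsto c_ir_2I+\kappa^{-1}\sum_jB_{ij}\Lambda Y_j,\\
y&\mapsto r_2c+\tau By',\qquad y'\mapsto\theta y,\qquad \zeta\mapsto\pm\theta\zeta .
\end{aligned} \tag{16}$$

We first check that $R$ can be realized. A vector in its kernel has $y=0$, $\zeta=0$, $\tau y'=-r_2B^{-1}c$ and $\kappa^{-1}\Lambda Y_i=-r_2(B^{-1}c)_iI$. The first line of (16) then gives

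$$0=r_2\,(a-b^TB^{-1}c)=r_2\det M/\det B .$$

Thus $R$ is invertible, and we choose the sign in (16) so that $\det R>0$.

Since $\tau\le e^2/\theta$, the norm of $R$ is at most $\|M\|^{1/2}$ times a constant depending only on $n$. This bound is uniform in $\mu$. For small enough $\eta_n$ we therefore have $\|R\|\le\eta^2$, and we use (13) with $R_1=\eta I$ and $R_2=R/\eta$.

We now construct an eigenvector of $R\,\mathcal D(s)\mathcal V_q$. Drop the index $q$, take $r\ne0$ with $Ar=zr$, and set $\zeta=0$ and $\xi=d_0(vr)_2$. The eigenvalue equations for $Y_i$, $y'$ and $y$ become

$$zY_i=c_i\xi I+\sum_jB_{ij}d_jAY_j,\qquad zy'=\theta\kappa\sigma D^{1/2}y,\qquad zy=\xi c+\frac{\delta}{z}BDy, \tag{17}$$

where the second equation has been used in the third. They are solved by

$$Y_i=\frac{\xi}{z}\sum_{l\ge0}\big[(BD)^lc\big]_i\Big(\frac Az\Big)^l,\qquad y=\frac{\xi}{z}\sum_{l\ge0}\Big(\frac{\delta}{z^2}\Big)^l(BD)^lc . \tag{18}$$

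The series converge because $\|BD\|<1$ and $A/z$ has the eigenvalues $1$ and $\delta/z^2\in(0,1)$. These eigenvalues also give

$$\mathrm{tr}\,(A/z)^{l+1}-(\delta/z^2)^{l+1}=1. \tag{19}$$

Because of this identity, a signal stored in the added states for any number of cycles returns with a weight that does not depend on $q$.

The equation for $r_1$ holds since $A$ and $v$ have the same first row. By (18) and (19), the equation for $r_2$ is

$$zr_2=a\xi+\sum_ib_id_i\Big[\mathrm{tr}(AY_i)-\frac\delta zy_i\Big]=h(s)\,(vr)_2 .$$

On the other hand, $Ar=zr$ gives $zr_2=\mu(vr)_2$. Whenever $h(s)=\mu$, the number $z_q$ is therefore an eigenvalue of $U_q(s)$ for every real $q$. By Sec. 5.1, the symmetry (3) holds, and the statement is proved.

Appendix B shows that $h(s)=\mu$ can be imposed at any $n(n-1)$ given times. Appendix C shows that this equation can have superpolynomially many solutions.

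It remains to reach every larger $N$. Split a state into two copies, each with its energy raised by $\ln2$, half the incoming rates, and the same outgoing rates. This adds one level and preserves detailed balance, irreducibility and the work statistics. Statements (III) and (IV) follow.

## 6. Three-level system and a single driven level

The construction above drives many levels together. For small systems, and when only one level is driven, the largest eigenvalue does control the symmetry of the whole spectrum.

**(V)** *Suppose that $N\le3$, or that only one fixed state changes its energy during the cycle. Then (3) at a waiting time $s$ implies*

$$\det\big(z-U_q(s)\big)=\det\big(z-U_{1-q}(s)\big)\quad\text{for all }z,q. \tag{20}$$

*For these protocols, (3) at any $N$ waiting times implies (2). At any $\binom{N}{\lfloor N/2\rfloor}$ waiting times it implies (3) for all $s$. The number $N$ is sharp: for any $N-1$ equally spaced waiting times, some protocol with a single driven level obeys (3) at all of them and violates (2).*

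Equation (20) is proved in Appendix D and the sharpness in Appendix E.

The two consequences follow from (6). The difference $\mathrm{tr}\,U_q-\mathrm{tr}\,U_{1-q}$ is a combination of at most $N$ exponentials in $s$, with constant term $G_q-G_{1-q}$. If it has $N$ zeros, it vanishes identically, which gives (2). Similarly, the coefficient of $z^{N-k}$ in (20) is, up to sign, a sum of principal minors of order $k$. It contains at most $\binom Nk$ exponentials, so $\binom{N}{\lfloor N/2\rfloor}$ waiting times extend (20) to all $s$.

For a three-level system the answer is thus complete: every triple of waiting times is decisive, and every pair is misleading.

## 7. Conclusion

The two-level correspondence of [9] holds for every $N$ once enough waiting times are used, and the smallest sufficient number is of order $N^2$. Almost every set of $2N^2$ waiting times also determines the finite-time work distribution from long-time statistics, with no knowledge of the rates or the drive. The linear criterion is correct for three levels and for a single driven level, but false in general.

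These results concern exact equalities and give no error estimates for noisy data. The counterexamples use degenerate levels and control of the barriers. We have not determined the constant in (8), closed the gap between (II) and (IV), or decided the unrestricted $N$-time criterion for $4\le N\le50$.

## Appendix A. Propagators at fixed energies

Call a map of $Z$ *realizable* if it is a finite product of propagators of irreducible rate matrices in detailed balance with $\pi$. Detailed balance is self-adjointness in the scalar product of Sec. 5.2. That matrices with positive determinant are products of positive definite ones is classical [14]. We need a uniform version with positive rates.

*Arbitrary relaxation rates.* Let $\Pi_j$ redistribute the probability on the first $j$ states in proportion to $\pi$ and leave the other states alone. These are nested orthogonal projections of rank $N-j+1$, with $\Pi_1=I$ and $\Pi_N=|\pi\rangle\langle\mathbf 1|$. Given $\gamma_1\ge\dots\ge\gamma_{N-1}>\gamma_N=0$, the matrix

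$$\Gamma=\sum_{j=1}^{N-1}(\gamma_j-\gamma_{j+1})(\Pi_{j+1}-I) \tag{A.1}$$

is a detailed-balance rate matrix with positive off-diagonal entries. It has the eigenvalue $-\gamma_i$ on the range of $\Pi_i-\Pi_{i+1}$.

*Rotations.* Let $X$ be symmetric on $Z$, with $\|X\|\le1$ and $X\pi=0$. For a constant $C$ depending only on $\pi$, the matrix $X+C(\Pi_N-I)$ has positive off-diagonal entries. Hence $e^{-C}e^X$ is realizable on $Z$.

In a plane of $Z$, choose noncommuting symmetric $X_1,X_2$ and take the polar decomposition $e^{tX_1}e^{tX_2}=e^{-X_3(t)}O(t)$. For small $t\neq0$ the product is not symmetric, so $O(t)\ne I$, while $O(0)=I$ and $X_3(0)=0$. By continuity and inversion, every sufficiently small plane rotation is a product of three factors $e^X$ with $\|X\|\le1$. The admissible angle does not depend on the plane.

Every rotation of $Z$ is a product of at most $N/2$ plane rotations. Subdividing their angles and padding with $X=0$, we write it with a fixed number $L$ of factors $e^X$. Thus $\epsilon O$ is realizable for every rotation $O$, with the same $\epsilon=e^{-CL}$.

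*Small maps.* Put $\eta=\epsilon^2/2$. If $\det R>0$ and $\|R\|\le\eta$, the singular value decomposition gives $R=(\epsilon O_2)\Sigma(\epsilon O_1)$. Here $O_1,O_2$ are rotations, and $\Sigma$ is diagonal in the eigenbasis of (A.1), with ordered entries in $(0,1)$. All three factors are realizable, and hence so is $R$.

Finally, $\mathcal D(s)=O^{-1}e^{s\Gamma}O$ for a matrix (A.1) and a rotation $O$. Both $R_2O^{-1}$ and $OR_1$ are realizable, which proves the statement in Sec. 5.2.

## Appendix B. Arbitrary sets of n(n−1) waiting times

Fix distinct $s_1,\dots,s_{n(n-1)}>0$, with $n\ge2$. Put $g_j=2^j-1$ for $0\le j\le n-1$, and $g=g_{n-1}$. The differences $g_j-g_i$ with $i\ne j$ are all distinct. Choose $\omega_0=1$, $\omega_j=g_j-g_{j-1}$ for $1\le j\le n-1$, and $\omega_n=g$.

Let the only nonzero entries of $M_0$ be

$$c_1=b_{n-1}=B_{1,n-1}=B_{j+1,j}=\epsilon\quad(1\le j\le n-2),\qquad c_n=B_{nn}=\epsilon^{n-1},\qquad b_n=-\epsilon,$$

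with $\epsilon>0$ so small that $\|M_0\|<\eta_n$. Its block $B$ is a weighted permutation matrix and is invertible.

Define $p=(D^{-1}-B)^{-1}c$, $\ell^T=b^T(D^{-1}-B)^{-1}$ and $p_0=\ell_0=1$. Then $\partial h/\partial M_{ij}=d_0\ell_ip_j$. At $M_0$, with $Q=1-\epsilon^{n-1}e^{-gs}$,

$$p_j=\frac{\epsilon^je^{-g_js}}{Q},\qquad \ell_i=\frac{\epsilon^{n-i}e^{-(g-g_{i-1})s}}{Q}\qquad(1\le i,j\le n-1).$$

Also $p_n=p_{n-1}$, so $h\equiv0$ at $M_0$.

Since $p_0+p_{n-1}=\ell_0+\ell_1=1/Q$, the first variations of $h$ include all linear combinations of

$$d_0\,Q^{-2}\,e^{-(g+g_j-g_i)s},\qquad 0\le i,j\le n-1. \tag{B.1}$$

There are $n(n-1)+1$ distinct exponents, the largest being $2g$.

Near $M_0$ we also have

$$\psi\equiv\frac{\det M}{\det B}=a-b^TB^{-1}c=\lim_{s\to-\infty}\frac{h(s)}{d_0(s)},$$

and the same limit holds for the derivatives in $M$. Thus $\psi(M_0)=0$, and the variation of $\psi$ is $\epsilon^{-2(n-1)}$ times the coefficient of the term with exponent $2g$ in (B.1).

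We can prescribe this coefficient and use the other $n(n-1)$ exponentials to interpolate arbitrary values at the $s_j$. The map

$$M\mapsto\big(h(s_1),\dots,h(s_{n(n-1)}),\psi\big)$$

is therefore a submersion at $M_0$, where it vanishes. For small $\mu>0$ it takes the value $(\mu,\dots,\mu)$ at some $M$ close to $M_0$. This $M$ has norm below $\eta_n$, and both $B$ and $M$ are invertible, as Sec. 5.3 requires.

## Appendix C. Superpolynomially many waiting times

We use the lower bound for parametric shortest paths due to Carstensen [15]; see also [16] and [17, Theorem 1].

*There is $\alpha_0>0$ such that, for all large $m$, some directed acyclic graph on $m$ vertices, with edge costs $\phi_e+\nu_es$, has a minimal source-to-sink cost consisting of $P\ge m^{\alpha_0\ln m}$ linear pieces as a function of $s\in\mathbb R$.*

Passing from dominant terms to real zeros is a standard device. The relation between parametric optimization and Newton polygons is discussed in [18].

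Shift $s$ so that all breakpoints are positive, and number the vertices in topological order. Adding a large multiple of $j-i$ to $\nu_e$ on each edge $e=(i,j)$ makes all $\nu_e$ positive and changes all source-to-sink costs equally.

Choose a positive point in the interior of each piece. The optimal paths at such a point have the slope of that piece. After a small generic change of the $\phi_e$, the optimal path at each chosen point is unique, and these $P$ paths are distinct.

Give the edges independent uniform signs. The sign products along two distinct paths differ with probability $1/2$. For some choice of signs, the sequence of optimal paths therefore changes sign at least $(P-1)/2$ times. For large $\beta$, the sum

$$H(s)=\sum_{\text{paths}}\ \prod_{e\in\text{path}}\big(\pm e^{-\beta(\phi_e+\nu_es)}\big)$$

has the sign of the optimal path at each chosen point.

Now index the rows of $B$ by the edges, so that $n\le m^2$. Put $\omega_0=1$, $\omega_e=\beta\nu_e$ and $w_e=\pm\epsilon^{j-i}e^{-\beta\phi_e}$. The nonzero entries of $M$ are:

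- $c_e=w_e$ if $e$ leaves the source;
- $B_{ee'}=w_e$ if $e$ starts where $e'$ ends;
- $b_e=\epsilon$ if $e$ enters the sink.

Then $B$ is nilpotent, and expanding (14) shows that $h$ is a positive constant times $d_0H$. For small $\epsilon$ we have $\|M\|<\eta_n$.

Perturb $M$ slightly so that $M$ and $B$ become invertible, and take $\mu>0$ small. The signs of $h-\mu$ at the chosen points are still those of $H$. Hence $h=\mu$ has at least $(P-1)/2$ positive solutions. Taking $m=\lfloor\sqrt{(N-3)/6}\rfloor$ gives (IV).

## Appendix D. Proof of Eq. (20)

Fix $s$ and assume (3). Let $\chi_1(z,q)$ be the monic minimal polynomial of the real-analytic function $\rho_q$ over the field of functions meromorphic in $q\in\mathbb C$. Write

$$\det(z-U_q)=\chi_1\chi_2 .$$

Up to sign, the coefficients of both factors are elementary symmetric functions of some of the eigenvalues of $U_q$. They are bounded by $Ce^{C|\mathrm{Re}\,q|}$ and are therefore entire.

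The substitution $q\to1-q$ fixes $\rho_q$, so it fixes $\chi_1$ by uniqueness. It also fixes $\chi_2$ in each of two cases.

1. If $\deg\chi_2\le1$, this follows because $\det U_q$ is a nonzero constant.
2. If the roots of $\chi_2$ are bounded for real $q$, its coefficients are entire functions of exponential type that are bounded on both axes. By the Phragmén–Lindelöf principle in each quadrant and Liouville's theorem, they are constant.

For $N\le3$, either case 1 applies or $\deg\chi_1=1$. In the latter situation $\rho_q$ extends to an entire function of exponential type. It has no zeros because $\det U_q\ne0$, so it is the exponential of a linear function. By (3) it is constant. All eigenvalues are then bounded for real $q$, and case 2 applies.

Now let $N\ge3$, with a single driven level. Each $F_k$ has $N-1$ diagonal entries equal to 1, so its second exterior power satisfies $\|\wedge^2F_k\|=\|F_k\|$ in the Euclidean norm. For real $q$, any non-Perron eigenvalue $z'$ obeys

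$$\rho_q|z'|\le\|\wedge^2U_q\|\le C_1\prod_k\|F_k\| .$$

All entries of the $u_k$ are positive. Keep, in a diagonal entry of $U_q$, only the closed path that occupies a state maximizing $F_k$ at each jump. This gives $\rho_q\ge C_2\prod_k\|F_k\|$ with $C_2>0$. Both constants are independent of $q$, so $|z'|\le C_1/C_2$ and case 2 applies.

## Appendix E. Sharpness for a single driven level

Let $s_j=s_1+(j-1)t$ for $j=1,\dots,m$, where $m=N-1$. Take the system of Sec. 5.2 with $m$ copies and no label. Then $Z=\mathbb Rw\oplus Z'$, where $w$ is the two-level relaxation mode and $\mathcal V_q$ acts on $Z'$ as the scalar $\sigma$.

Identify $Z$ linearly with the polynomials $p(x)$ of degree below $m$, so that $w$ is the constant 1 and $Z'=\{p:p(1)=0\}$. The amplitude of $w$ is then $p(1)$.

Let $T$ be multiplication by $x$ modulo a polynomial of degree $m$ with distinct roots in $(0,1)$. For suitable positive rates, $T=C\mathcal D(t)C^{-1}$ with $\det C>0$. Let $S$ send $x^k$ to $x^{m-1-k}$. If $\det S<0$, replace the image of 1 by $2-x^{m-1}$, which reverses the sign of the determinant. In either case $S$ preserves $p(1)$.

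For small $\mu$ we may use (13) with $R_1=\sqrt\mu\,C^{-1}$ and $R_2=\sqrt\mu\,SC\mathcal D(s_1)^{-1}$. This gives

$$R_2\mathcal D(s_j)R_1=\mu\,ST^{j-1}.$$

This map preserves the space $Z_j$ of polynomials of degree at most $m-j$, and on $Z_j$ it multiplies $p(1)$ by $\mu$. Both $\mathbb R\pi\oplus Z_j$ and its subspace $Z_j\cap Z'$ are therefore invariant under the operator (13), and the induced map on their quotient is $A_q$.

By Sec. 5.1, the symmetry (3) holds at all $N-1$ times $s_j$, while (2) fails by (12).

## References

[1] C. Jarzynski, Phys. Rev. Lett. **78**, 2690 (1997).

[2] G. E. Crooks, Phys. Rev. E **60**, 2721 (1999).

[3] G. Gallavotti and E. G. D. Cohen, Phys. Rev. Lett. **74**, 2694 (1995).

[4] J. L. Lebowitz and H. Spohn, J. Stat. Phys. **95**, 333 (1999).

[5] B. H. Shargel and T. Chou, J. Stat. Phys. **137**, 165 (2009).

[6] L. Bertini, R. Chetrite, A. Faggionato and D. Gabrielli, arXiv:1710.08001.

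[7] G. Verley and D. Lacoste, Phys. Rev. E **86**, 051127 (2012).

[8] M. Baiesi, T. Jacobs, C. Maes and N. S. Skantzos, arXiv:cond-mat/0602311.

[9] A. Mandaiya and I. M. Khaymovich, *Time-reversal symmetric Crooks and Gallavotti-Cohen fluctuation relations in driven classical Markovian systems*, arXiv:1812.11144.

[10] M. Bruderer, L. D. Contreras-Pulido, M. Thaller, L. Sironi, D. Obreschkow and M. B. Plenio, arXiv:1311.2673.

[11] A. Pemmasani, arXiv:2611.14587.

[12] G. Verley, C. Van den Broeck and M. Esposito, Phys. Rev. E **88**, 032137 (2013).

[13] E. D. Sontag, J. Nonlinear Sci. **12**, 553 (2002).

[14] C. S. Ballantine, J. Algebra **10**, 174 (1968).

[15] P. J. Carstensen, *The complexity of some problems in parametric linear and combinatorial programming*, PhD thesis, University of Michigan (1983).

[16] K. Mulmuley and P. Shah, J. Comput. Syst. Sci. **63**, 253 (2001).

[17] K. Gajjar and J. Radhakrishnan, *Parametric shortest paths in planar graphs*, FOCS 2019, arXiv:1811.05115.

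[18] P. Hrubeš and A. Yehudayoff, Israel J. Math. **256**, 311 (2023).
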